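\documentclass[aps,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Cluster Percolation and the Overlap in Short-Range Ising Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that spin-glass order appears as a density difference between the two largest clusters built from two replicas, and that this difference equals the overlap. We prove the first statement and show that the second fails in every ordered phase. Both results hold for the infinite Chayes-Machta-Redner-J\"org and Houdayer clusters of the Edwards-Anderson model, in every dimension $d\ge2$ and at every positive temperature. It was known for the former clusters that a density difference implies order. The converse follows from an exact identity by which finite clusters screen the overlap: unless the overlap vanishes, each of its even moments is strictly smaller than that of the density difference. In two dimensions we show that, in the absence of order, clusters with constant overlaps among three or more replicas do not percolate, and two-replica clusters do not percolate in a half-plane. Finally, no cluster definition has a pair connectivity equal to the overlap correlation function of a typical large Gaussian sample.
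\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The magnetization of the Ising ferromagnet is the density of the infinite Fortuin-Kasteleyn--Coniglio-Klein (FKCK) cluster \cite{FK,CK}. For a spin glass the order parameter is the overlap of two replicas, and several constructions have been proposed to give it a similar meaning. Houdayer clusters are the connected regions of constant overlap \cite{Houdayer}. Inside them lie the Chayes-Machta-Redner-J\"org (CMRJ) clusters, also called blue clusters \cite{CMR,Jorg}, and the two-replica FKCK clusters \cite{NS}. Connectivity in two replicas is known to control correlations from above \cite{Berg,Gandolfi}, but such clusters can percolate without any order being present.

Machta, Newman and Stein proposed that the signature of order is a difference between the densities of two percolating clusters of opposite overlap \cite{MNS}. They proved that this difference equals the overlap in the Sherrington-Kirkpatrick (SK) model. M\"unster and Weigel studied the square lattice by simulation \cite{MW}. They found percolation thresholds that drift towards zero temperature, and they argued that the overlap equals the density difference of the two largest CMRJ clusters in the thermodynamic limit, since the third largest cluster becomes negligible. They also asked for clusters whose pair connectivity equals the overlap correlation function in each sample. Their later work supports the density-difference picture in three dimensions \cite{MW3}.

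The closest rigorous results are due to Pei. There are at most two infinite CMRJ clusters, one for each sign of the overlap \cite{Pei1}. In high dimensions there is a regime in which both exist with equal densities, and in general unequal densities imply spin-glass order \cite{Pei2}. These works do not show that order forces unequal densities. The obstacle is the overlap carried by the finite clusters, and Ref.~\cite{Pei1} leaves open whether it vanishes. Gandolfi, Newman and Stein express the overlap as a density difference of other objects, which are defined by separate paths in the two replicas and need not be connected sets of the lattice \cite{GNS}.

Here we determine the sign of the contribution of the finite clusters. For any couplings it opposes the overlap, and it does not vanish unless the overlap does. Order therefore forces a density difference, which completes the proof that the two are equivalent. The same inequality shows that the density difference and the overlap are equal only when both are zero.

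Section~\ref{sec:model} fixes the setting. The main result, Eq.~\eqref{eq:main}, is stated and proved for CMRJ clusters in Sec.~\ref{sec:cmrj}. Section~\ref{sec:fkck} treats FKCK clusters of several replicas in two dimensions, and Sec.~\ref{sec:houdayer} treats Houdayer clusters. In Sec.~\ref{sec:nogo} we answer the question about pair connectivity in the negative. Section~\ref{sec:discussion} describes what remains open. Two auxiliary statements are derived in the Appendices.

\section{Model and methods}\label{sec:model}

The spins $\sigma_x=\pm1$ occupy a periodic hypercubic lattice of $N=L^d$ sites, $d\ge2$, with energy
\begin{equation}
H(\sigma)=-\sum_{e=\langle x,y\rangle}J_e\sigma_x\sigma_y .
\end{equation}
The couplings are independent and identically distributed, almost surely non-zero, and take both signs with positive probability. This covers Gaussian couplings of any mean and the $\pm J$ model. The inverse temperature $0<\beta<\infty$ is arbitrary. A bond is satisfied if $J_e\sigma_x\sigma_y>0$.

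Replicas are independent samples of the Boltzmann distribution with the same couplings. For two replicas $\sigma,\tau$ we put $q_x=\sigma_x\tau_x$ and $q=N^{-1}\sum_xq_x$. Given the replicas, bonds are occupied independently, with probabilities that depend on the cluster type, and $C_x$ denotes the set of sites in the cluster of $x$. We write $\langle\cdot\rangle$ for the average over spins and bonds and $[\cdot]$ for the disorder average. For a finite set of sites $B$, the symbol $\langle\cdot\rangle_B$ means $\langle\cdot\rangle$ conditioned on the spins of both replicas outside $B$.

A \emph{limit state} is any subsequential local limit, as $L\to\infty$, of the joint distribution of couplings, replicas and bonds. This is also the setting of Refs.~\cite{Pei1,Pei2}. We write $\E$ for its expectation and $\|X\|_p=(\E|X|^p)^{1/p}$. The law of the couplings is fixed and the other variables take finitely many values, so $[\langle f\rangle]\to\E f$ along the subsequence for every bounded local observable $f$.

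A limit state is translation invariant. For a bounded observable $f$ with translates $f_x$, the ergodic theorem gives the almost sure limit
\begin{equation}
\overline f=\lim_{n\to\infty}\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n}f_x,
\qquad \Lambda_n=\{-n,\dots,n\}^d .
\end{equation}
If $f$ is an indicator, then almost surely $\overline f>0$ precisely when $f_x=1$ for some $x$, because $\E(f_x\one\{\overline f=0\})=\E(\overline f\,\one\{\overline f=0\})=0$. The overlap and the signed density of the infinite clusters are
\begin{equation}
Q=\overline{q_x},\qquad
\Delta=\overline{q_x\one\{|C_x|=\infty\}} .
\end{equation}
We call the state \emph{ordered} if $\E Q^2>0$. The overlap $q$ of the periodic system is the mean of the overlaps of the translates of $\Lambda_n$. Jensen's inequality thus gives $\E Q^2\ge\limsup[\langle q^2\rangle]$ along the subsequence, and the usual finite-size criterion for order implies ours.

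Our main tool is a positivity property of the kind used in the correlation inequalities of Griffiths and Ginibre \cite{Ginibre}. Call $F$ a \emph{positive kernel} if it is a finite sum
\begin{equation}
F(\sigma,\tau)=\sum_i f_i(\sigma)f_i(\tau)
\end{equation}
with real local functions $f_i$, which may depend on the couplings. An example is $q_x$. Sums and products of positive kernels are positive kernels. Since the replicas are independent and identically distributed, $\langle F\rangle_B$ is again a positive kernel, and
\begin{equation}
\langle F\rangle=\sum_i\langle f_i\rangle^2\ge0 .
\label{eq:positive}
\end{equation}
None of this is affected by frustration.

We also use the following fact about \emph{odd observables}. Let $f$ be bounded and local, and suppose that it changes sign when all spins of one replica are reversed. Then
\begin{equation}
\E Q^2=0\quad\Longrightarrow\quad\overline f=0\ \text{almost surely}.
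\label{eq:odd}
\end{equation}
The same holds for bounded pointwise limits of such observables, since $\E|\overline f-\overline g|\le\E|f-g|$. The idea of reducing odd observables to the site overlap by varying the couplings locally is used in Ref.~\cite{Pei2}. Appendix~\ref{app:odd} proves the version needed here, which allows any number of replicas and asymmetric couplings.

\section{CMRJ clusters}\label{sec:cmrj}

A CMRJ bond is occupied with probability $p_e=1-e^{-4\beta|J_e|}$ if it is satisfied in both replicas, and $p_e=0$ otherwise. The overlap is constant on each cluster. By Theorem~1.9(b) of Ref.~\cite{Pei1}, under our assumptions every limit state has almost surely at most one infinite cluster of each sign. Hence $|\Delta|=\rho_1-\rho_2$, where $\rho_1\ge\rho_2\ge0$ are the two largest cluster densities of the infinite system.

Define
\begin{equation}
c_x=\frac{2}{\exp\bigl(2\beta\sum_{e\ni x}|J_e|\bigr)-1},
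\qquad \pi(c)=\mathrm{Prob}(c_x<c).
\label{eq:cx}
\end{equation}
Our main result is that \emph{in every limit state, for every even integer $p\ge2$ and every $c>0$,}
\begin{equation}
\|\Delta\|_p\ \ge\ \|Q\|_p+c\,\bigl(\|Q\|_p-\pi(c)\bigr).
\label{eq:main}
\end{equation}
Since $\pi(c)\to0$ as $c\to0$, the last term can be made positive in any ordered state. In a state without order, Eq.~\eqref{eq:odd} applied to $q_x\one\{|C_x|>K\}$ with $K\to\infty$ gives $\Delta=0$, as found in Ref.~\cite{Pei2}. Thus \emph{every limit state satisfies exactly one of the following alternatives:}
\begin{equation}
\begin{aligned}
&\text{(i)}&&Q=\Delta=0\ \text{almost surely},\\
&\text{(ii)}&&\E\Delta^p>\E Q^p>0\ \text{for all even }p\ge2 .
\end{aligned}
\label{eq:alternative}
\end{equation}
For couplings $\pm1$ we may take $c=c_x$, so that $\pi(c)=0$ and
\begin{equation}
\|Q\|_p\le\tanh(2d\beta)\,\|\Delta\|_p .
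\end{equation}

The proof begins with the weight of a vacant bond $e=\langle x,y\rangle$. Its two-replica Boltzmann factor is
\begin{equation}
W_e=\exp\bigl(\beta J_e(\sigma_x\sigma_y+\tau_x\tau_y)\bigr).
\end{equation}
If $q_x\ne q_y$, then $W_e(1-p_e)=1$. If $q_x=q_y$, then $W_e(1-p_e)=e^{-2\beta|J_e|}$, whether the bond is satisfied in both replicas or in neither. Therefore
\begin{equation}
W_e(1-p_e)=\frac{1-t_eq_xq_y}{1+t_e},\qquad t_e=\tanh\beta|J_e| .
\label{eq:vacant}
\end{equation}
A vacant bond acts as an antiferromagnetic coupling between overlaps, whatever the sign of $J_e$.

Let $C$ be a finite connected set containing $x$. Let $\partial C$ be the set of bonds with exactly one end in $C$, and let $y(e)$ be the other end. Denote by $Z_C(\sigma)$ the single-replica partition function of $C$ with the outer spins fixed to $\sigma$. The event $C_x=C$ means that the occupied bonds inside $C$ connect $C$ and that all bonds of $\partial C$ are vacant. The first condition forces the overlap to take one value $s=\pm1$ on $C$.

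Let $U_C\ge0$ be the sum, over the spins in $C$ with overlap $s$, of $\prod_{e\subset C}W_e$ times the probability that the inner bonds connect $C$. Reversing $\tau$ on $C$ changes neither factor, so $U_C$ does not depend on $s$. By Eq.~\eqref{eq:vacant}, the boundary weight depends on the inner spins only through $s$. Hence
\begin{multline}
\langle q_x\one\{C_x=C\}\rangle_C\\
=\frac{U_C}{Z_C(\sigma)Z_C(\tau)}
\sum_{s=\pm1}s\prod_{e\in\partial C}\frac{1-s\,t_eq_{y(e)}}{1+t_e}.
\end{multline}
When the product is expanded, only subsets $A\subset\partial C$ of odd size survive the sum over $s$, and all of them carry a minus sign. With
\begin{gather}
t_A=\prod_{e\in A}t_e,\qquad
w_C=\frac{2U_C}{\prod_{e\in\partial C}(1+t_e)},\nonumber\\
g_A(\sigma)=\frac{\prod_{e\in A}\sigma_{y(e)}}{Z_C(\sigma)},
\end{gather}
we obtain the identity
\begin{equation}
-\langle q_x\one\{C_x=C\}\rangle_C
=w_C\sum_{A\text{ odd}}t_A\,g_A(\sigma)g_A(\tau).
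\label{eq:identity}
\end{equation}
Its right-hand side is a positive kernel for every $C$.

To get a strict inequality it is enough to examine $C=\{x\}$. Here $U_C=2$ and $Z_C=2\cosh\beta h$, where $h=\sum_{e\ni x}J_e\sigma_{y(e)}$. Also $\langle q_x\rangle_{\{x\}}=m(\sigma)m(\tau)$ with $m=\tanh\beta h$. Put
\begin{equation}
\Gamma=\prod_{e\ni x}\cosh\beta J_e,\qquad
a_A=\prod_{e\in A}\tanh\beta J_e .
\end{equation}
Expanding $\sinh\beta h$ gives $m=2\Gamma\sum_{A\text{ odd}}a_Ag_A$. For arbitrary real numbers $z_A$, the Cauchy-Schwarz inequality yields
\begin{equation}
w_{\{x\}}\sum_{A\text{ odd}}t_Az_A^2
\ \ge\ c_x\Bigl(2\Gamma\sum_{A\text{ odd}}a_Az_A\Bigr)^2,
\label{eq:cs}
\end{equation}
where
\begin{equation}
\frac1{c_x}=\Gamma^2\prod_{e\ni x}(1+t_e)\sum_{A\text{ odd}}\frac{a_A^2}{t_A}.
\label{eq:cgeneral}
\end{equation}
This is the constant of Eq.~\eqref{eq:cx}. Indeed $a_A^2=t_A^2$, $\Gamma^{-2}=\prod_e(1-t_e^2)$, and
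\begin{equation}
2\sum_{A\text{ odd}}t_A=\prod_{e\ni x}(1+t_e)-\prod_{e\ni x}(1-t_e).
\end{equation}
The difference of the two sides of Eq.~\eqref{eq:cs} is a non-negative quadratic form, hence a sum of squares of linear forms. Evaluating the associated bilinear form at $g_A(\sigma)$ and $g_A(\tau)$ shows that
\begin{equation}
-\langle q_x\one\{C_x=\{x\}\}+\kappa q_x\rangle_{\{x\}}
\label{eq:single}
\end{equation}
is a positive kernel for all $0\le\kappa\le c_x$.

We can now prove Eq.~\eqref{eq:main}. Fix an integer $K\ge1$, set $\kappa_x=c\,\one\{c_x\ge c\}$, and split
\begin{gather}
q_x\one\{|C_x|>K\}=u_x+r_x,\nonumber\\
u_x=(1+\kappa_x)q_x,\qquad
r_x=-q_x\one\{|C_x|\le K\}-\kappa_xq_x .
\end{gather}
Both terms depend only on couplings, spins and bonds in the ball $B_x$ of graph radius $K$ around $x$. Clearly $\langle u_x\rangle_{B_x}$ is a positive kernel. So is $\langle r_x\rangle_{B_x}$. To see this, write $r_x$ as a sum over the possible clusters $C$, and attach $-\kappa_xq_x$ to the term $C=\{x\}$. Average each term first with $\langle\cdot\rangle_C$, using Eq.~\eqref{eq:identity} or \eqref{eq:single}, and then with $\langle\cdot\rangle_{B_x}$.

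Take sites $x_1,\dots,x_p$ at mutual distances of at least $2K+2$. Their balls are disjoint and not adjacent, so they are independent given the spins outside their union. The conditional average of
\begin{equation}
u_{x_1}\cdots u_{x_j}\,r_{x_{j+1}}\cdots r_{x_p}
\end{equation}
is therefore a product of positive kernels. By Eq.~\eqref{eq:positive} its thermal average is non-negative in every sample, and so is its expectation in the limit state. The fraction of $p$-tuples in $\Lambda_n$ that violate the distance condition tends to zero as $n\to\infty$. Bounded convergence gives
\begin{equation}
\E\bigl(\overline u^{\,j}\,\overline r^{\,p-j}\bigr)\ge0,\qquad 0\le j\le p,
\end{equation}
and the binomial theorem gives $\E(\overline u+\overline r)^p\ge\E\overline u^{\,p}$.

Now $\E|\overline u+\overline r-\Delta|\le\mathrm{Prob}(K<|C_0|<\infty)$, which tends to zero as $K\to\infty$. Both $\overline u+\overline r$ and $\Delta$ are bounded by one, and $\overline u$ does not depend on $K$. Hence $\|\Delta\|_p\ge\|\overline u\|_p$. Finally, the sites with $c_x<c$ have density $\pi(c)$ almost surely, so
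\begin{equation}
|\overline u-(1+c)Q|\le c\,\pi(c).
\end{equation}
The triangle inequality completes the proof of Eq.~\eqref{eq:main}.

Equations~\eqref{eq:identity} and \eqref{eq:single} use only conditional distributions in finite sets. They therefore also hold when both replicas are drawn from one arbitrary infinite-volume Gibbs state, for instance a pure state, at fixed couplings. Let $\theta^\pm_x$ be the probability that $C_x$ is infinite and $q_x=\pm1$. Summing over all finite $C$ gives
$\langle q_x\one\{|C_x|<\infty\}\rangle\le-c_x\langle\sigma_x\rangle^2$. Since $\langle q_x\rangle=\langle\sigma_x\rangle^2$, this reads
\begin{equation}
\langle\sigma_x\rangle^2\le
\tanh\Bigl(\beta\sum_{e\ni x}|J_e|\Bigr)\,(\theta_x^+-\theta_x^-).
\label{eq:pure}
\end{equation}

There is also a version for the finite systems used in simulations. Let
$q_{\le K}=N^{-1}\sum_xq_x\one\{|C_x|\le K\}$
be the overlap carried by clusters of at most $K$ sites. Then \emph{for every sample and every $K\ge1$,}
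\begin{equation}
\langle q\,q_{\le K}\rangle\le\frac KN
-\frac1{N^2}\sum_{x\ne y}c_x\langle\sigma_x\sigma_y\rangle^2 .
\label{eq:finite}
\end{equation}
To prove it, expand the left-hand side into terms $N^{-2}\langle q_yq_x\one\{C_x=C\}\rangle$. For fixed $x$, those with $y\in C$ sum to at most $K/N^2$. Those with $y\notin C$ are non-positive, because the product of $q_y$ and the kernel in Eq.~\eqref{eq:identity} is a positive kernel. For $C=\{x\}$ and $y\neq x$, Eq.~\eqref{eq:single} improves the bound to $-N^{-2}c_x\langle\sigma_x\sigma_y\rangle^2$.

Equation~\eqref{eq:finite} shows why a negligible third cluster does not lead to the equality proposed in Ref.~\cite{MW}. Suppose that $[\langle q^2\rangle]\ge\delta>0$ along a sequence of sizes at fixed $\beta$, and choose $c>0$ with $\pi(c)\le\delta/2$. The disorder average of Eq.~\eqref{eq:finite} gives
\begin{equation}
[\langle q\,q_{\le K}\rangle]\le-\frac{c\delta}2+\frac{K+c}N .
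\end{equation}
Let $q^{(1)},q^{(2)}$ be the signed densities of the two largest clusters. If the density of the third largest tends to zero in probability, we can choose $K=o(N)$ such that $q^{(1)}+q^{(2)}-(q-q_{\le K})\to0$ in probability. Then
\begin{equation}
[\langle(q^{(1)}+q^{(2)})^2\rangle]\ge[\langle q^2\rangle]+c\delta-o(1).
\end{equation}
Each of the remaining clusters is negligible, but their total overlap is not.

\section{Multi-replica FKCK clusters}\label{sec:fkck}

For $I$ replicas $\sigma^1,\dots,\sigma^I$, an FKCK bond is occupied with probability $(1-e^{-2\beta|J_e|})^I$ if it is satisfied in all of them \cite{NS,MW}. For $I=2$, Eq.~\eqref{eq:odd} again gives $\Delta=0$ in the absence of order. The weight of a vacant bond is no longer a function of the overlaps, however, and we do not claim Eq.~\eqref{eq:main} for these clusters.

With more replicas there is a stronger conclusion on the square lattice. Define the color of $x$ as
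\begin{equation}
(\sigma^1_x\sigma^2_x,\dots,\sigma^1_x\sigma^I_x)\in\{\pm1\}^{I-1}.
\end{equation}
It is constant on each $I$-replica FKCK cluster. \emph{If $d=2$, $I\ge3$ and the limit state is not ordered, then almost surely every connected set of one color is finite.} In particular, the $I$-replica FKCK clusters do not percolate.

Let $\theta_a$ be the density of sites in infinite connected sets of color $a$. Suppose that $a$ and $a'$ differ in one component. The indicator that $x$ lies in a connected set of color $a$ with more than $K$ sites, minus the same indicator for $a'$, is odd under reversal of the corresponding replica. By Eq.~\eqref{eq:odd} and $K\to\infty$, we have $\theta_a=\theta_{a'}$ almost surely. Hence all $\theta_a$ are equal, and if one color percolates, then all $2^{I-1}\ge4$ colors do.

In that case choose infinite self-avoiding paths of four different colors and a box that meets all of them. Keep the part of each path after its last visit to the box. Let the colors be $a_1,a_2,a_3,a_4$ in the cyclic order in which the paths leave. Call a site black if its color is $a_1$ or $a_3$, and white otherwise. There are then four infinite arms that alternate between black and white. Appendix~\ref{app:arms} shows that this has probability zero, which proves the claim.

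\section{Houdayer clusters}\label{sec:houdayer}

A Houdayer bond $\langle x,y\rangle$ is occupied precisely when $q_x=q_y$. The weight of a vacant bond is $(1-q_xq_y)/2$, which is Eq.~\eqref{eq:vacant} with $t_e=1$. Apart from this weight, the derivation in Sec.~\ref{sec:cmrj} used only two properties of the bond rule: occupied bonds join sites of equal overlap, and the rule is invariant under reversal of one replica. Both hold here. Equation~\eqref{eq:cgeneral} now gives
\begin{equation}
c_x=\frac{2^{1-2d}}{\prod_{e\ni x}\cosh2\beta J_e-1}.
\end{equation}
\emph{With this constant, Eqs.~\eqref{eq:main}, \eqref{eq:alternative} and \eqref{eq:finite} hold for Houdayer clusters,} and so does Eq.~\eqref{eq:pure} with the hyperbolic tangent replaced by $1/(1+c_x)$. The Burton-Keane theorem, recalled in Appendix~\ref{app:arms}, allows at most one infinite cluster of each sign. Thus $|\Delta|=\rho_1-\rho_2$ also in this case.

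Two replicas provide only two colors, so the argument of Sec.~\ref{sec:fkck} gives less. \emph{If $d=2$ and the limit state is not ordered, then almost surely no infinite path of constant overlap lies in a half-plane bounded by a lattice line.} This covers all three types of two-replica clusters. The geometric part of the argument is close to the half-plane non-coexistence theorem of Klausen and Kravitz \cite{KK}.

It suffices to consider upper half-planes. Let $h^\pm_x$ indicate that an infinite self-avoiding path of overlap $\pm1$ starts at $x$ and never goes below $x$. A path in an upper half-plane has a lowest site, where $h^+$ or $h^-$ equals one. These indicators are limits of local ones, obtained by asking for paths of length $n$, so Eq.~\eqref{eq:odd} gives $\overline{h^+}=\overline{h^-}$. If such a path exists for one sign, one therefore exists for each sign.

Choose a horizontal lattice line below both paths. By Poincar\'e recurrence under vertical shifts, the unique infinite cluster of each sign has sites below this line. Follow the cluster from the given path until it first reaches the line. This produces sites on the line with $h^+=1$ and with $h^-=1$. Recurrence under horizontal shifts then gives four sites on the line, ordered from left to right, of types $+,-,+,-$. Their paths are alternating arms of a box of height one placed just below the line. This is again excluded by Appendix~\ref{app:arms}.

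\section{Connectivity and overlap correlations}\label{sec:nogo}

M\"unster and Weigel asked for clusters that satisfy, for a given sample,
\begin{equation}
\mathrm{Prob}(x\sim y)=\langle q_xq_y\rangle=\langle\sigma_x\sigma_y\rangle^2
\quad\text{for all }x,y,
\label{eq:wish}
\end{equation}
where $x\sim y$ means that the sites share a cluster \cite{MW}. \emph{For Gaussian couplings, any $d\ge2$ and any $\beta>0$, the probability that some random partition of the sites satisfies Eq.~\eqref{eq:wish} tends to zero as $L\to\infty$.} This excludes every construction, whatever the number of replicas and however non-local the rule.

Consider five sites $0,\dots,4$. If exactly $k$ of the last four share a cluster with $0$, then at least $k(k-1)/2$ of their pairs share a cluster. Since $k-k(k-1)/2\le1$, every random partition obeys
\begin{equation}
\sum_{i=1}^4\mathrm{Prob}(0\sim i)
-\sum_{1\le i<j\le4}\mathrm{Prob}(i\sim j)\le1 .
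\label{eq:partition}
\end{equation}
This is one of the two-partition inequalities of Gr\"otschel and Wakabayashi \cite{GW}.

Let $G$ be the complete graph on these sites with the edge $\{3,4\}$ removed. Put $n_i=(1-\sigma_0\sigma_i)/2$ and give the spins the weight
\begin{equation}
2^{-\sum_in_i}\exp\bigl\{-\lambda\bigl(n_1n_2+(n_1+n_2)(n_3+n_4)\bigr)\bigr\}.
\label{eq:gadget}
\end{equation}
Because $4n_in_j=1-\sigma_0\sigma_i-\sigma_0\sigma_j+\sigma_i\sigma_j$, this is a zero-field Ising model on $G$. As $\lambda\to\infty$, the set $\{i:n_i=1\}$ is empty with probability $4/13$, equals each singleton with probability $2/13$, and equals $\{3,4\}$ with probability $1/13$. The limiting correlations are
\begin{equation}
13\,\langle\sigma_i\sigma_j\rangle=
\begin{cases}
9,& ij=01,\ 02,\\
7,& ij=03,\ 04,\\
5,& ij=12,\ 34,\\
3,& ij=13,\ 14,\ 23,\ 24 .
\end{cases}
\end{equation}
Under Eq.~\eqref{eq:wish}, the left-hand side of Eq.~\eqref{eq:partition} would tend to
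\begin{equation}
\frac{2\cdot81+2\cdot49-2\cdot25-4\cdot9}{169}=\frac{174}{169}>1 .
\end{equation}
Fix a finite $\lambda$ for which it exceeds one.

The graph $G$ is planar. Drawing it on a fine grid gives disjoint connected sets $V_0,\dots,V_4$ in a coordinate plane of the lattice, with a bond between $V_i$ and $V_j$ for each edge of $G$. Put the couplings of Eq.~\eqref{eq:gadget} on these bonds, a coupling $M$ on a spanning tree of each $V_i$, and zero on all other bonds that touch the five sets. As $M\to\infty$ the spins within each set align. For some finite $M$, five representative sites therefore violate Eq.~\eqref{eq:partition}.

Let $b$ be the number of bonds that touch the five sets. Changing each of their couplings by at most $\epsilon$ changes every Boltzmann probability by a factor between $e^{-2\beta b\epsilon}$ and $e^{2\beta b\epsilon}$, regardless of the other couplings. For small $\epsilon$ the violation persists. It is thus implied by an event of positive probability that involves only $b$ couplings. The number of disjoint, and hence independent, translates of this event diverges with $L$, which proves the claim.

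\section{Discussion}\label{sec:discussion}

For CMRJ and Houdayer clusters, a limit state is ordered if and only if its two largest cluster densities differ with positive probability. This establishes the criterion proposed in Refs.~\cite{MNS,MW} for short-range models, with no assumption on the number of pure states. The density difference is nevertheless a different observable from the overlap. Vacant bonds favor opposite overlaps at their ends, so the finite clusters cancel part of the overlap of the infinite ones. There is no conflict with the equality proved for the SK model \cite{MNS}. In that model $\sum_{e\ni x}|J_e|$ grows like $\sqrt N$, and the constant in Eq.~\eqref{eq:cx} tends to zero.

Our results do not say at which temperatures order occurs. In particular, we have not proved the zero-temperature percolation threshold that Ref.~\cite{MW} inferred for the square lattice. If order is absent there at all positive temperatures, as is generally expected, then so is the percolation of FKCK clusters of three or more replicas. For two replicas one possibility is left: two infinite clusters of equal density, neither of which percolates in a half-plane. Translation invariance and finite energy alone do not forbid the coexistence of two infinite clusters in the plane \cite{HM}, so excluding it needs a further property of the model.

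Two other questions remain. Equation~\eqref{eq:main} compares moments, and we do not know whether $|\Delta|\ge|Q|$ holds almost surely when the replicas can occupy unrelated pure states. Also, Sec.~\ref{sec:nogo} excludes an exact identity only. Clusters whose connectivity matches the overlap correlation at large distances may still exist and could be useful for simulations.

\appendix
\section{Odd observables}\label{app:odd}

We prove Eq.~\eqref{eq:odd}. Let $f$ depend only on variables inside a box $\Lambda\ni0$, and take $x,y$ such that $x+\Lambda$ and $y+\Lambda$ are disjoint. Given the spins, the bonds of the two boxes are independent. In $\langle f_xf_y\rangle$ we may therefore replace $f$ by its average over the bonds, which is still odd. Expand it in products of the monomials $\sigma_A=\prod_{z\in A}\sigma_z$ of the replicas. The coefficients are bounded, and for one replica only sets of odd size occur. Hence
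\begin{equation}
|\langle f_xf_y\rangle|\le\mathrm{const}
\sum_{A,A'\subset\Lambda\text{ odd}}
|\langle\sigma_{x+A}\,\sigma_{y+A'}\rangle| .
\label{eq:expand}
\end{equation}

Let $F$ be the set of bonds inside the two boxes, and let $\sigma_e$ be the product of the spins at the ends of $e$. The symmetric difference of $x+A$ and $\{x\}$ has even size, so its sites can be paired by paths inside the box. The same holds at $y$. Thus
\begin{equation}
\sigma_{x+A}\,\sigma_{y+A'}=\sigma_x\sigma_y\prod_{e\in F}\sigma_e^{k_e},
\qquad k_e\in\{0,1\}.
\end{equation}
Choose disjoint compact intervals $D_0,D_1$, each of probability at least $\eta>0$ under the coupling law. For each $e\in F$ draw independent couplings $J_e^0,J_e^1$ from that law conditioned on $D_0,D_1$. For $\varepsilon\in\{0,1\}^F$, let $J^\varepsilon$ be the sample in which $J_e$ is replaced by $J_e^{\varepsilon_e}$ on $F$. Its law has density at most $\eta^{-|F|}$ with respect to that of $J$.

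The functions $e^{\beta J_e^0s}$ and $e^{\beta J_e^1s}$ span all functions of $s=\pm1$. Their determinant $2\sinh\beta(J_e^0-J_e^1)$ is bounded away from zero. If $|J_e|\le M$ on $F$, each function $s^{k_e}e^{\beta J_es}$ is therefore a combination of them with bounded coefficients. Multiplying these expansions and summing over the spins gives
\begin{equation}
\langle\sigma_{x+A}\,\sigma_{y+A'}\rangle_J
=\sum_\varepsilon b_\varepsilon\frac{Z_{J^\varepsilon}}{Z_J}
\langle\sigma_x\sigma_y\rangle_{J^\varepsilon}.
\end{equation}
The $b_\varepsilon$ are bounded, and the ratio of partition functions is at most $\exp(\beta\sum_{e\in F}|J_e-J_e^{\varepsilon_e}|)$. Averaging over the disorder, we find
\begin{multline}
[\,|\langle\sigma_{x+A}\,\sigma_{y+A'}\rangle|\,]
\le R_M\,[\langle\sigma_x\sigma_y\rangle^2]^{1/2}\\
+|F|\,\mathrm{Prob}(|J_e|>M),
\end{multline}
where $R_M<\infty$ does not depend on $L$, $x$ or $y$.

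Insert this into Eq.~\eqref{eq:expand} and pass to the limit state, where $[\langle\sigma_x\sigma_y\rangle^2]\to\E q_xq_y$. Average over $x,y\in\Lambda_n$, use the concavity of the square root, and let $n\to\infty$. Pairs with overlapping boxes do not contribute in this limit, and
\begin{equation}
\E\overline f^{\,2}\le\mathrm{const}\,
\bigl(R_M\|Q\|_2+|F|\,\mathrm{Prob}(|J_e|>M)\bigr).
\end{equation}
If $\|Q\|_2=0$, then $M\to\infty$ gives $\overline f=0$.

\section{Alternating arms}\label{app:arms}

Fix a non-empty proper subset of the colors of $I\ge2$ replicas. Call the sites with these colors black and the others white. The conditional Boltzmann distributions in finite sets are local, so they remain valid in a limit state. Given everything about the couplings and the spins outside a finite set, each black and white pattern in that set has positive probability. This is the finite-energy property. The theorem of Burton and Keane states that a translation-invariant site percolation on $\mathbb Z^d$ with finite energy has almost surely at most one infinite cluster \cite{BK}. It applies to the black sites and to the white sites.

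Now let $d=2$. An arm of a rectangular box is an infinite self-avoiding path that starts at a neighbor of the box and stays outside it. We claim that almost surely no box has four arms that are black, white, black and white in cyclic order. The argument is the topological step of Zhang's proof of non-coexistence \cite{Grimmett}.

Suppose that a given box has such arms with positive probability. The two white arms cannot be joined by a white path outside the box. Otherwise a white path between their starting sites, closed through the box, would enclose the starting site of one black arm. That arm can neither cross the white path nor enter the box, so it could not be infinite.

The event in question depends only on the sites outside the box. By finite energy, it occurs with positive probability together with the event that the box is entirely black. There are then two infinite white clusters, which contradicts the Burton-Keane theorem. As there are only countably many boxes and sets of colors, the claim follows.

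\end{document}
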